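\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\W}{\Omega}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Sym}{\R^{n\times n}_{\rm sym}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Comparison for a transmission problem]{A short proof of the comparison principle for an eikonal--elliptic transmission problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Chang-Lara's comparison principle for equations that are of eikonal type on one side of a hyperplane and uniformly elliptic on the other. The interface is handled by an explicit parabola and a doubling of variables, with no regularity theory and no convexity. The argument also gives uniqueness for the eikonal/Poisson model across curved interfaces.
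\end{abstract}

\subjclass{35D40, 35B51, 35F21, 49L25}
\keywords{Transmission problems, viscosity solutions, comparison principle, doubling of variables}

\maketitle

\section{Introduction}

A particle moves in a bounded open set $\W\subseteq\R^n$, which an interface $\G$ divides into two open regions $\W_-$ and $\W_+$. In $\W_-$ it can be steered at unit speed, while in $\W_+$ it performs a Brownian motion. Formally, the least expected time needed to leave $\W$ vanishes on $\p\W$ and solves
\begin{equation}\label{eq:model}
\begin{cases}
|Du|-1=0 &\text{in }\W_-,\\
-\tfrac12\Delta u-1=0 &\text{in }\W_+,\\
\text{one of these two equations} &\text{on }\G.
\end{cases}
\end{equation}
Chang-Lara \cite{CL} showed that, when $\G$ is flat, the last line is enough to determine a unique viscosity solution. His main result is a comparison principle for a class of first-order operators $H_-$ in $\W_-$ and uniformly elliptic operators $H_+$ in $\W_+$. The purpose of this note is to prove it by simpler means.

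\subsection{Main results}

Theorem \ref{thm:comp} contains the comparison principle of \cite[Section 4]{CL}. The original proof relies on tangential inf/sup convolutions, on the solvability of auxiliary Dirichlet problems, on a boundary differentiability estimate drawn from the Harnack inequality and Krylov's estimates, and on support-function and Hopf--Lax barriers for quasi-convex Hamiltonians. We use none of these. The only result quoted in our proof is the Crandall--Ishii lemma, and it is applied only in the interior of $\W_+$, where comparison is classical.

Three hypotheses of \cite{CL} turn out to be unnecessary: the quasi-convexity of $H_-$, its local Lipschitz continuity, and the Lipschitz continuity of the sub and super-solutions in $\W_-$.

To make the uniqueness proof independent of \cite{CL}, we also reprove that the first-order equation holds on $\G$ (Theorem \ref{thm:strong}). Finally, we treat two situations left open in \cite{CL}: linear diffusions with Lipschitz coefficients (Theorem \ref{thm:linear}), and the problem \eqref{eq:model} with a $C^{2,\alpha}$ interface (Corollary \ref{cor:curved}). The existence result of \cite{CL} does not depend on comparison, and we do not revisit it.

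\subsection{Related work}

The closest work is \cite{CL}, which has the only earlier proof that we know of. The statements of Theorem \ref{thm:strong}, Theorem \ref{thm:comp} and Corollary \ref{cor:comp} originate there. Our proof of Theorem \ref{thm:strong} condenses the one in \cite[Section 3]{CL}, and Corollary \ref{cor:comp} is deduced by the approximation indicated in that paper.

Treating the tangential variables before the normal one is a standard strategy for junction problems; see the book of Barles and Chasseigne \cite{BC}. Lions and Souganidis \cite{LS} combine it with a blow-up to handle non-convex Hamiltonians under Kirchhoff conditions. Forcadel, Imbert and Monneau \cite{FIM} double only the tangential variable and then work around the two resulting points, as we do in Section \ref{sec:tangential}. Our Lemma \ref{lem:eikonal} plays the role of the one-dimensional lemmas on limiting slopes in \cite{LS,FIM}, but it requires no blow-up. Correcting the doubled test function by a linear term in the normal variable is familiar from Neumann problems \cite{B}, \cite[Section 7]{CIL}.

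Among second-order results, ellipticity in the normal direction is exploited in \cite{BCV} for Ventcell boundary conditions. Barles, Ley and Topp \cite{BLT} allow first and second-order equations to meet at the vertices of a network, under Kirchhoff conditions. When both sides of a flat interface are uniformly elliptic, Erneta \cite{E} proves comparison through regularization and pointwise boundary regularity, a route similar to that of \cite{CL}.

\subsection{Main ideas}

Let $n=1$, and suppose that a sub-solution $u$ touches a super-solution $v$ from below at the interface point $0$, with $u(0)=v(0)=0$. The usual doubling of variables fails because the two maximum points may fall on different sides of $0$, where the equations are unrelated.

Suppose, however, that a line separates the graphs on the elliptic side, that is, $u(t)\le at\le v(t)$ for small $t\geq0$. Then
\[
[u(x)-ax]-[v(y)-ay]-\tfrac1{2\delta}(x-y)^2
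\]
does not decrease when we reset to zero all of its positive variables. It can therefore be maximized over $x,y\le0$. There both functions obey the first-order equation, and the classical argument applies.

It is enough for the line to separate the graphs up to a small error in the slope, and a short chord does this. Indeed, if $u''\ge-2C$ and $v''\le 2C$ in $(0,\tau)$, then $a=u(\tau)/\tau$ satisfies
\[
u(t)\le (a+C\tau)t\qquad\text{and}\qquad v(t)\ge(a-C\tau)t\qquad\text{for } t\in[0,\tau].
\]
We never need $a$ to converge as $\tau\to0$, or even to stay bounded. This is why no boundary regularity is required. In higher dimensions the same reasoning works once the tangential variables have been doubled.

\subsection{Further questions}

We do not treat fully nonlinear operators whose principal part depends on $x$, nor interfaces that are only Lipschitz. For the former, our argument at a flat interface applies unchanged, and what is missing is a substitute for the interior Lemma \ref{lem:interior}.

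\subsection{Organization of the paper}

Section \ref{sec:prelim} contains the definitions. Section \ref{sec:strong} identifies the equation on the interface, and Section \ref{sec:comparison} proves the comparison principle. The extensions are in Section \ref{sec:curved}, on which nothing else depends.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $x=(x',x_n)\in\R^{n-1}\times\R$ and $B_r=B_r(0)$. An \emph{operator} over $E\subseteq\R^n$ is a continuous function $H(M,p,z,x)$ on $\Sym\times\R^n\times\R\times E$ which is non-increasing in $M$ and non-decreasing in $z$. These are the degenerate elliptic operators of \cite{CL}. For $\varphi\in C^2$ we set $H\varphi(x):=H(D^2\varphi(x),D\varphi(x),\varphi(x),x)$.

An operator is of \emph{first order} if it does not depend on $M$. It is \emph{uniformly elliptic} if there are constants $0<\lambda\le\Lambda$ such that, for all values of the arguments,
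\begin{equation}\label{eq:ue}
H(M+N,p+q,z,x)-H(M,p,z,x)\ge\inf_{\lambda I\le A\le\Lambda I}\big(-\tr(AN)\big)-\Lambda|q|.
\end{equation}
This is implied by the definition in \cite{CL}, which also asks for Lipschitz dependence on $z$. For a unit vector $\nu$, $t\ge0$ and $s\in\R$, it gives
\begin{equation}\label{eq:normal}
\pm\big[H(M\mp t\,\nu\otimes\nu,\,p+s\nu,z,x)-H(M,p,z,x)\big]\ge\lambda t-\Lambda|s|.
\end{equation}

Throughout, the open set $\W$ is the disjoint union of two open sets $\W_\pm$ and a set $\G$, and $H_\pm$ are operators over $\W_\pm\cup\G$. We call $\G$ a $C^2$ (or $C^{2,\alpha}$) \emph{interface} if near each of its points there is a function $d$ of that class with $Dd\ne0$, $\W_\pm=\{\pm d>0\}$ and $\G=\{d=0\}$.

\subsection{Viscosity solutions}

For $u\in C(\W)$ and $E\subseteq\W$, we write $Hu\le0$ in $E$ if $H\varphi(x)\le0$ whenever a $C^2$ function $\varphi$ touches $u$ from above at a point $x\in E$. Touching from above means that $\varphi(x)=u(x)$ and $\varphi\ge u$ in a full neighborhood of $x$ in $\R^n$, even if $E$ is not open. The inequality $Hu\ge0$ is defined symmetrically.

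\begin{definition}
A function $u\in C(\W)$ is a \emph{relaxed sub-solution} if
\[
H_-u\le0\text{ in }\W_-,\qquad H_+u\le0\text{ in }\W_+,\qquad \min(H_-u,H_+u)\le0\text{ in }\G.
\]
It is a \emph{strong sub-solution} if
\[
H_-u\le0\text{ in }\W_-\cup\G,\qquad H_+u\le0\text{ in }\W_+.
\]
For \emph{super-solutions}, the inequalities are reversed and $\min$ becomes $\max$. A \emph{solution} is both a sub and a super-solution. The problem \eqref{eq:model} is understood in the relaxed sense.
\end{definition}

We quote the Crandall--Ishii lemma \cite[Theorem 3.2]{CIL} in the form it takes once the limiting jets are inserted in the equations.

\begin{lemma}[Crandall--Ishii]\label{lem:CI}
Let $H$ be an operator over an open set $O$, let $\eta\in\R$, and let $u,v\in C(O)$ satisfy $Hu+\eta\le0$ and $Hv\ge0$ in $O$. Suppose that $\Theta\in C^2(O\times O)$ and that $u(x)-v(y)-\Theta(x,y)$ has a local maximum at $(\hat x,\hat y)$. Then for every $\gamma>0$ there are $X,Y\in\Sym$ such that, with the derivatives of $\Theta$ evaluated at $(\hat x,\hat y)$,
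\[
H(X,D_x\Theta,u(\hat x),\hat x)+\eta\le0\le H(Y,-D_y\Theta,v(\hat y),\hat y),
\qquad
\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le D^2\Theta+\gamma I.
\]
\end{lemma}

\section{Strong equation}\label{sec:strong}

The comparison principle is stated for strong sub and super-solutions. The next theorem is not used in its proof, but it shows that relaxed ones are covered as well.

\begin{theorem}\label{thm:strong}
Let $\G$ be a $C^2$ interface and let $H_+$ be uniformly elliptic. Then relaxed and strong sub-solutions coincide, and so do relaxed and strong super-solutions.
\end{theorem}

\begin{proof}
We treat sub-solutions, the other case being symmetric. Strong sub-solutions are clearly relaxed. Conversely, let $\varphi$ touch a relaxed sub-solution $u$ from above at $x_0\in\G$. After adding $|x-x_0|^4$, we may assume that $\varphi>u$ in $\overline{B_r(x_0)}\setminus\{x_0\}$ for some small $r$. For $\theta>0$, let $c_\theta\geq0$ be the maximum of $u-\varphi-2\theta d$ over $\overline{B_r(x_0)}\cap\{d\le0\}$, attained at $x_\theta$. Then $c_\theta\to0$ and $x_\theta\to x_0$ as $\theta\to0$.

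If $\theta$ is small and $x_\theta\in\W_-$, then $H_-(\varphi+2\theta d+c_\theta)(x_\theta)\le0$.

If $x_\theta\in\G$, then $c_\theta=0$, so $u\le\varphi+2\theta\min(d,0)=\varphi+\theta d-\theta|d|$ in $B_r(x_0)$. Hence $\psi:=\varphi+\theta d-Ld^2$ touches $u$ from above at $x_0$ for every $L>0$. For large $L$ we have $H_+\psi(x_0)>0$ by \eqref{eq:normal}. The relaxed condition then forces $H_-\psi(x_0)\le0$, and so $H_-(\varphi+\theta d)(x_0)\le0$.

In both cases, letting $\theta\to0$ gives $H_-\varphi(x_0)\le0$.
\end{proof}

\section{Comparison principle}\label{sec:comparison}

Let $\W\subseteq\R^n$ be open and bounded, with $\W_\pm=\W\cap\{\pm x_n>0\}$ and $\G=\W\cap\{x_n=0\}$. Any of these three pieces may be empty. We assume the following about the operators.
\begin{itemize}
\item[($H_-$)] $H_-$ is a first-order operator, and $\bigcup_{x\in\W_-\cup\G}\{p \mid H_-(p,z,x)\le0\}$ is bounded for each $z\in\R$.
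\item[($H_+$)] $H_+(M,p,z,x)=F(M,p,z)+f(z,x)$, where $F$ is a uniformly elliptic operator and $f\in C(\R\times(\W_+\cup\G))$ is non-decreasing in $z$.
\end{itemize}
The functions to be compared satisfy strong inequalities with a gap $\eta\ge0$.
\begin{itemize}
\item[(Sub)] $H_-u+\eta\le0$ in $\W_-\cup\G$, and $H_+u+\eta\le0$ in $\W_+$.
\item[(Sup)] $H_-v\ge0$ in $\W_-\cup\G$, and $H_+v\ge0$ in $\W_+$.
\end{itemize}

\begin{theorem}\label{thm:comp}
Assume $(H_-)$ and $(H_+)$, and let $u,v\in C(\overline\W)$ satisfy {\rm(Sub)} and {\rm(Sup)} with $\eta>0$. If $u\le v$ on $\p\W$, then $u\le v$ in $\W$.
\end{theorem}

As in \cite{CL}, each of the following conditions allows us to close the gap.
\begin{itemize}
\item[(Mz)] For some $\mu>0$, replacing $z$ by $z+h$ increases $H_\pm$ by at least $\mu h$, for all $h\ge0$.
\item[(Mp)] For some $\mu>0$ and some unit vector $e$, replacing $p$ by $p+he$ increases $H_\pm$ by at least $\mu h$, for all $h\ge0$.
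\item[(C)] $H_\pm$ are convex in $(M,p)$ and independent of $z$, and some $\beta\in C^2(\overline\W)$ satisfies (Sub) with a gap $\mu>0$.
\end{itemize}

\begin{corollary}\label{cor:comp}
Under any one of {\rm(Mz)}, {\rm(Mp)} or {\rm(C)}, Theorem \ref{thm:comp} also holds with $\eta=0$. In particular, there is at most one relaxed solution in $C(\overline\W)$ with given boundary values.
\end{corollary}

\begin{proof}
For $t\in(0,1)$, let $u_t$ be $u-t$, or $u-t(e\cdot x+c)$, or $(1-t)u+t(\beta-c)$, respectively. Here $c$ is a constant so large that $u_t\le u$. In each case $u_t$ satisfies (Sub) with gap $\mu t$. Thus $u_t\le v$, and we let $t\to0$. Uniqueness then follows from Theorem \ref{thm:strong}.
\end{proof}

To prove Theorem \ref{thm:comp} we double the tangential variables, which produces two points at the same height. If they lie in $\W_+$, we argue classically (Lemma \ref{lem:interior}). Otherwise we find a single gradient that is admissible in both first-order inequalities (Lemma \ref{lem:eikonal}). When the points lie on $\G$, this uses a separating slope (Lemma \ref{lem:slope}).

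\subsection{Tangential doubling}\label{sec:tangential}

Let $u$ and $v$ be as in Theorem \ref{thm:comp}. Given $\e>0$, let $(\bar x,\bar y)$ maximize
\begin{equation}\label{eq:Phi}
u(x)-v(y)-\tfrac1{2\e}|x-y|^2\qquad\text{over}\qquad\{(x,y)\in\overline\W\times\overline\W \mid x_n=y_n\}.
\end{equation}
Until Section \ref{sec:proof} we keep $\e$ fixed, and we assume that $\bar x,\bar y\in\W$ and $u(\bar x)>v(\bar y)$. Choose $r>0$ such that $\overline{B_r(\bar x)}\cup\overline{B_r(\bar y)}\subseteq\W$, with $r<|\bar x_n|$ if $\bar x_n\ne0$.

Set $\bar p:=(\bar x-\bar y)/\e$ and $K:=1+1/\e$, and define on $\overline{B_r}$
\begin{align*}
U(x)&:=u(\bar x+x)-u(\bar x)-\bar p\cdot x-K|x|^2,\\
V(y)&:=v(\bar y+y)-v(\bar y)-\bar p\cdot y+K|y|^2.
\end{align*}
Then $U(0)=V(0)=0$. For $x_n=y_n$, the maximality of $(\bar x,\bar y)$ reads $U(x)-V(y)\le\frac1{2\e}|x-y|^2-K(|x|^2+|y|^2)$. Therefore
\begin{equation}\label{eq:order}
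U(x)-V(y)\le-|x|^2-|y|^2\qquad\text{whenever }x_n=y_n.
\end{equation}

\subsection{Uniformly elliptic regime}

\begin{lemma}\label{lem:interior}
If $\bar x_n>0$, then $f(u(\bar x),\bar x)+\eta\le f(v(\bar y),\bar y)$.
\end{lemma}

\begin{proof}
For $\delta>0$, let $(\hat x,\hat y)$ maximize $u(x)-v(y)-\Theta(x,y)$ over $\overline{B_r(\bar x)}\times\overline{B_r(\bar y)}$, where
\[
\Theta(x,y):=\tfrac1{2\e}|x-y|^2+\tfrac1{2\delta}(x_n-y_n)^2+|x-\bar x|^4+|y-\bar y|^4.
\]
On $\{x_n=y_n\}$ the only maximizer is $(\bar x,\bar y)$, so $(\hat x,\hat y)\to(\bar x,\bar y)$ as $\delta\to0$. Apply Lemma \ref{lem:CI} to $H_+$ with $\gamma=\delta$. The first and second derivatives of the quartic terms tend to zero. Hence $D_x\Theta+D_y\Theta=o(1)$ and
\begin{equation}\label{eq:matrix}
\xi\cdot X\xi-\zeta\cdot Y\zeta\le\tfrac1\e|\xi-\zeta|^2+o(1)(|\xi|^2+|\zeta|^2)\qquad\text{whenever }\xi_n=\zeta_n.
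\end{equation}
Taking $\xi=\zeta$ gives $X\le Y+o(1)I$. Since $u(\hat x)>v(\hat y)$ for small $\delta$, \eqref{eq:ue} and the monotonicity in $z$ yield
\[
F(X,D_x\Theta,u(\hat x))\ge F(Y,-D_y\Theta,v(\hat y))-o(1).
\]
Subtracting the two viscosity inequalities leaves $f(u(\hat x),\hat x)+\eta\le f(v(\hat y),\hat y)+o(1)$.
\end{proof}

\begin{lemma}[Separating slope]\label{lem:slope}
If $\bar x_n=0$, then for every $\kappa>0$ there are $a\in\R$ and $\tau\in(0,r)$ such that
\[
U(x)\le(a+\kappa)x_n\quad\text{and}\quad V(x)\ge(a-\kappa)x_n\qquad\text{in }S_\tau:=\overline{B_r}\cap\{0\le x_n\le\tau\}.
\]
\end{lemma}

\begin{proof}
For $\tau\in(0,r)$, let $m$ be the maximum of $U$ over $\overline{B_r}\cap\{x_n=\tau\}$, and set
\[
a:=m/\tau,\qquad b_\pm(x):=ax_n\pm\kappa x_n(1-x_n/\tau).
\]
It suffices to show that $U\le b_+$ and $V\ge b_-$ in $S_\tau$ when $\tau$ is small.

Taking $y=0$ or $x=0$ in \eqref{eq:order}, we find that
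\begin{equation}\label{eq:bottom}
U(x)\le-|x|^2\quad\text{and}\quad V(x)\ge|x|^2\qquad\text{on }\{x_n=0\}.
\end{equation}
Since $U$ is continuous and $U(0)=0$, it follows that $m\to0$ as $\tau\to0$.

We first check the two inequalities on $\p S_\tau$. On $\{x_n=0\}$ they follow from \eqref{eq:bottom}. On $\{x_n=\tau\}$ we have $b_\pm=m$, and $U\le m\le V$ by \eqref{eq:order}. On $\p B_r\cap S_\tau$, continuity and \eqref{eq:bottom} give, for small $\tau$,
\[
U\le-r^2/2\le-|m|\le b_+\qquad\text{and}\qquad V\ge r^2/2\ge|m|\ge b_-.
\]

If one of the inequalities fails in $S_\tau$, then $U-b_+$ has an interior maximum or $V-b_-$ has an interior minimum, at some point $x$. Accordingly, we may test $H_+u\le0$ at $\bar x+x\in\W_+$, or $H_+v\ge0$ at $\bar y+x\in\W_+$. We have $D^2b_\pm=\mp(2\kappa/\tau)\,e_n\otimes e_n$ and $|\p_nb_\pm|\le|m|/\tau+\kappa$. In either case \eqref{eq:normal} gives
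\[
2\lambda\kappa/\tau-\Lambda(|m|/\tau+\kappa)\le C,
\]
where $C$ is a bound, over $x\in\overline{B_r}\cap\{x_n\ge0\}$, for
\[
|H_+(2KI,\bar p+2Kx,u(\bar x+x),\bar x+x)|\quad\text{and}\quad|H_+(-2KI,\bar p-2Kx,v(\bar y+x),\bar y+x)|.
\]
Thus $2\lambda\kappa\le\Lambda|m|+(C+\Lambda\kappa)\tau$. Since $C$ does not depend on $\tau$ and $m\to0$, this is false for small $\tau$.
\end{proof}

\subsection{Eikonal regime}

By $(H_-)$ with $z=\min_{\overline\W}u$ and the monotonicity in $z$, there is a constant $R$, independent of $\e$, such that
\begin{equation}\label{eq:R}
x\in\W_-\cup\G\quad\text{and}\quad H_-(p,u(x),x)\le0\qquad\Rightarrow\qquad|p|\le R.
\end{equation}

\begin{lemma}\label{lem:eikonal}
If $\bar x_n\le0$, then there is $p\in\overline{B_R}$ such that
\[
H_-(p,u(\bar x),\bar x)+\eta\le0\le H_-(p,v(\bar y),\bar y).
\]
\end{lemma}

\begin{proof}
Fix $\kappa\in(0,r/2)$. If $\bar x_n=0$, take $a$ and $\tau$ from Lemma \ref{lem:slope} and let $Q:=\overline{B_r}\cap\{x_n\le0\}$. If $\bar x_n<0$, let $a:=0$ and $Q:=\overline{B_r}$. In both cases $\bar x+Q$ and $\bar y+Q$ are contained in $\W_-\cup\G$. For $\delta>0$, let $(\hat x,\hat y)$ maximize over $Q\times Q$ the function
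\[
\Psi(x,y):=\big[U(x)-(a+\kappa)x_n\big]+\big[(a-\kappa)y_n-V(y)\big]-\tfrac1{2\delta}(x_n-y_n)^2.
\]

\textbf{1.} \emph{The maximizer is close to the origin.} Since $\Psi(\hat x,\hat y)\ge\Psi(0,0)=0$, every limit point $(x,y)$ of $(\hat x,\hat y)$ as $\delta\to0$ satisfies $x_n=y_n$. The terms containing $a$ then cancel, and by \eqref{eq:order}
\[
0\le U(x)-V(y)-\kappa(x_n+y_n)\le-|x|^2-|y|^2+\kappa(|x|+|y|).
\]
This implies $|x|^2+|y|^2\le2\kappa^2$. We can therefore fix $\delta$ so that $|\hat x|,|\hat y|<2\kappa<r$.

\textbf{2.} \emph{It is a local maximizer of $\Psi$ in $\R^n\times\R^n$.} This is clear if $\bar x_n<0$. If $\bar x_n=0$, take $x,y\in B_r\cap\{x_n<\tau\}$, and replace by the origin each of these two points whose last coordinate is positive. The bracket belonging to a replaced point was non-positive by Lemma \ref{lem:slope}, and it becomes zero. The quantity $|x_n-y_n|$ becomes $|\min(x_n,0)-\min(y_n,0)|$, which is no larger. So $\Psi$ does not decrease, and the new pair lies in $Q\times Q$. Hence $\Psi(x,y)\le\Psi(\hat x,\hat y)$.

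\textbf{3.} \emph{The viscosity inequalities.} By Step 2, freezing one variable of $\Psi$ gives a test function for $u$ at $\bar x+\hat x$, and freezing the other gives one for $v$ at $\bar y+\hat y$. With $s:=a+(\hat x_n-\hat y_n)/\delta$, their gradients are
\[
p_\kappa:=\bar p+2K\hat x+(s+\kappa)e_n\qquad\text{and}\qquad q_\kappa:=\bar p-2K\hat y+(s-\kappa)e_n.
\]
Both contact points belong to $\W_-\cup\G$, so (Sub) and (Sup) give
\[
H_-(p_\kappa,u(\bar x+\hat x),\bar x+\hat x)+\eta\le0\le H_-(q_\kappa,v(\bar y+\hat y),\bar y+\hat y).
\]
We have $|p_\kappa|\le R$ by \eqref{eq:R}, and $|p_\kappa-q_\kappa|\le(8K+2)\kappa$ by Step 1. Along a sequence $\kappa\to0$, the vectors $p_\kappa$ and $q_\kappa$ therefore have a common limit $p$, while $\hat x,\hat y\to0$. The lemma follows by continuity.
\end{proof}

\subsection{Proof of the comparison principle}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
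Suppose that $m_0:=\max_{\overline\W}(u-v)>0$. The maximizers in \eqref{eq:Phi} satisfy
\begin{equation}\label{eq:gap}
u(\bar x)-v(\bar y)\ge m_0+\tfrac1{2\e}|\bar x-\bar y|^2.
\end{equation}
Hence, along a sequence $\e\to0$, the points $\bar x$ and $\bar y$ have a common limit $x_0$ with $u(x_0)-v(x_0)=m_0$. Since $u\le v$ on $\p\W$, we have $x_0\in\W$. So the assumptions of Section \ref{sec:tangential} hold for small $\e$ in this sequence.

If $\bar x_n>0$ along a subsequence, then $x_0\in\W_+\cup\G$, and Lemma \ref{lem:interior} gives in the limit
\[
f(u(x_0),x_0)+\eta\le f(v(x_0),x_0).
\]
Otherwise $x_0\in\W_-\cup\G$, and Lemma \ref{lem:eikonal} gives in the limit some $p\in\overline{B_R}$ with
\[
H_-(p,u(x_0),x_0)+\eta\le H_-(p,v(x_0),x_0).
\]
Both are impossible, because $u(x_0)>v(x_0)$ and $f$ and $H_-$ are non-decreasing in $z$.
\end{proof}

\section{Variable coefficients and curved interfaces}\label{sec:curved}

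Lemmas \ref{lem:slope} and \ref{lem:eikonal} hold for every uniformly elliptic $H_+$, since the special form in $(H_+)$ entered only through Lemma \ref{lem:interior}. This leads to two extensions.

\begin{theorem}\label{thm:linear}
Theorem \ref{thm:comp} remains true for $H_+=-\tr(A(x)M)+f(z,x)$, where $f$ is as in $(H_+)$ and $A:\W_+\cup\G\to\Sym$ is locally Lipschitz with $\lambda I\le A\le\Lambda I$.
\end{theorem}

\begin{proof}
Only the case $\bar x_n>0$ of Section \ref{sec:proof} changes. By the Cholesky factorization, $A/A_{nn}=\sigma\sigma^T$, where $\sigma$ is upper triangular with positive diagonal and is locally Lipschitz. The last row of $\sigma$ is $(0,\dots,0,1)$ at every point. We may thus take $\xi=\sigma(\hat x)e_j$ and $\zeta=\sigma(\hat y)e_j$ in \eqref{eq:matrix} and sum over $j$. This gives
\[
\frac{\tr(A(\hat x)X)}{A_{nn}(\hat x)}-\frac{\tr(A(\hat y)Y)}{A_{nn}(\hat y)}\le\frac C\e|\hat x-\hat y|^2+o(1),
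\]
where $C$ depends only on $n$ and the Lipschitz constant of $\sigma$ near $x_0$. Inserting the viscosity inequalities and letting $\delta\to0$, we obtain
\[
\frac{f(u(\bar x),\bar x)+\eta}{A_{nn}(\bar x)}-\frac{f(v(\bar y),\bar y)}{A_{nn}(\bar y)}\le\frac C\e|\bar x-\bar y|^2.
\]
As $\e\to0$ we have $u(\bar x)-v(\bar y)\to m_0$, so the right-hand side tends to zero by \eqref{eq:gap}. We reach the same contradiction as before.
\end{proof}

\begin{corollary}\label{cor:curved}
Let $\W$ be bounded and let $\G$ be a $C^{2,\alpha}$ interface, with $\alpha\in(0,1)$. Let $u,v\in C(\overline\W)$ be a sub-solution and a super-solution of \eqref{eq:model}, respectively. If $u\le v$ on $\p\W$, then $u\le v$ in $\W$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:strong}, $u$ and $v$ satisfy the strong inequalities. Suppose that $u>v$ somewhere. For small $\eta>0$, the function $(1-2\eta)u-v$ attains its maximum $c$ at some $x_0\in\W$. For small $\gamma>0$, the function
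\[
w:=(1-2\eta)u-c-\gamma|x-x_0|^2
\]
satisfies (Sub) with gap $\eta$. Moreover, $w\le v$ with equality only at $x_0$.

We now choose coordinates $T$ near $x_0$ that are harmonic in $\W_+$ and send $\W_\pm$ into $\{\pm x_n>0\}$. If $x_0\notin\G$, a translation will do. If $x_0\in\G$, take a positive harmonic function $d$ in $\W_+$ near $x_0$ that vanishes on $\G$, for instance a Green function of a small $C^{2,\alpha}$ subdomain of $\W_+$ that coincides with $\W_+$ near $x_0$. Such a function is $C^{2,\alpha}$ up to $\G$ near $x_0$, it has $Dd(x_0)\ne0$, and it has a $C^2$ extension across $\G$ \cite[Lemmas 6.18, 3.4 and 6.37]{GT}. Thus $\W_\pm=\{\pm d>0\}$ near $x_0$, and after a rotation $T(x):=(x',d(x))$ is a local $C^2$ diffeomorphism.

Let $J:=DT\circ T^{-1}$, which is $C^1$ and invertible. Since $\Delta T=0$ in $\W_+$, the operators become $|J^Tp|-1$ and $-\tfrac12\tr(JJ^TM)-1$ in the new coordinates. So Theorem \ref{thm:linear} applies in a small ball $B$ centered at $T(x_0)$. For some $h>0$ we have $w+h\le v$ on $T^{-1}(\p B)$, and $w+h$ still satisfies (Sub). Therefore $w(x_0)+h\le v(x_0)$, a contradiction.
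\end{proof}

\end{document}
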